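\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\var}{var}

\title{On Short Boolean Formulae for the Periodic Box and Ball System at Arbitrary Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yura and Tokihiro expressed one time step of the periodic box and ball system (pBBS) with $N$ boxes by $O(N)$ bitwise Boolean operations and cyclic shifts. We show that, with shifts of arbitrary length, $t$ steps require only $O(\log^{10}N+\log N\log t)$ operations. When constant vectors are admitted, $O(\log^{10}N)$ operations suffice for every $t$, and the least number for one step is $\Theta(\log N)$. The state at time $t$ is also computed in logarithmic space, and in polylogarithmic parallel time with a nearly linear number of processors.
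\end{abstract}

\section{Preface}

A cellular automaton (CA) is specified by a simple rule, but its distant future can usually be found only by running it. Fast parallel prediction is possible for some CAs with an algebraic structure \cite{Mo}, while for others prediction is P-complete \cite{MN}. It is natural to ask on which side an integrable CA lies. The basic example is the box and ball system of Takahashi and Satsuma \cite{TS}. Its periodic version (pBBS) was introduced by Yura and Tokihiro \cite{YT}, who wrote the evolution of $N$ boxes as a recurrence in AND, OR, XOR and the cyclic shift of $N$-bit vectors. Their formula spends order $Nt$ operations on $t$ time steps.

The initial value problem of the pBBS has since been solved through the discrete Toda equation \cite{KT}, the Kerov--Kirillov--Reshetikhin (KKR) bijection \cite{KTT}, 10-elimination \cite{YYT,MIT} and ultradiscrete theta functions \cite{KS}. These works make it possible to reach time $t$ in a number of steps polynomial in $N$ and $\log t$, but a long recursion remains. The KKR bijection treats the boxes one after another. The elimination method treats the distinct soliton lengths one after another, and there can be order $\sqrt N$ of them. The theta function is a minimum over a lattice of that rank. We know of no earlier bound that is polylogarithmic in $N$ for the number of vector operations, the parallel time or the memory needed to reach an arbitrary time.

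In this paper we obtain all three bounds. The main result (Theorem \ref{T4}) is that $t$ steps are given by $O(\log^{10}N+\log N\log t)$ operations AND, OR, XOR and powers of the shift. With constant vectors the second term disappears. For a single step we prove the bound $O(\log^2N)$ without constants, and determine the optimal order $\log N$ with constants. A formula with $L$ vector operations contains only $NL$ gates, so we need an algorithm that has both small depth and nearly linear size. We obtain it by writing the solution as a composition of non-expansive maps, which is evaluated at successively finer scales.

Section 2 defines the pBBS and the formulae considered. Section 3 treats one time step. In section 4 we derive a formula for arbitrary time that involves only small integers. In section 5 we evaluate it in parallel and prove the main result. Section 6 lists the remaining problems.

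\section{Box and ball system and Boolean programs}

\subsection{Periodic BBS}

A state is a vector $X=(x_1,\ldots,x_N)\in\F_2^N$ with $M\le N/2$ entries equal to $1$ (the balls). We assume $N\ge2$, extend $x_i$ periodically to $i\in\Z$, and treat $0,1$ as integers when convenient. Logarithms are to base $2$.

Read a ball as an opening bracket and an empty box as a closing bracket. The time evolution $T$ of \cite{YT} moves each ball to the box with which it is matched. We write $T^tX=(x_i(t))$. An unmatched empty box is called \emph{free}. A period contains $\ell:=N-2M$ free boxes, and their indicator is denoted by $f$. If $w$ is a walk with $w(i)-w(i-1)=2x_i-1$, then
\begin{equation}\label{rule}
f(i)=1\iff w(j)>w(i)\ \text{ for all }j<i,\qquad (TX)_i=1-x_i-f(i).
\end{equation}
Let $u_i:=\max_{j\le i}[w(i)-w(j)]$ be the load of the carrier. Since $w(j-N)\ge w(j)$, only $j>i-N$ matter here. We have
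\begin{equation}\label{load}
u_i=\max[u_{i-1}+2x_i-1,\ x_i],\qquad (TX)_i=1\iff x_i=0\text{ and }u_{i-1}>0 .
\end{equation}

\subsection{Boolean programs}

Let $(SX)_i=x_{i-1}$. A \emph{program of length $L$} is a fixed list of instructions producing $V_0=X,V_1,\ldots,V_L\in\F_2^N$, where each $V_j$ is one of
\[
V_a\wedge V_b,\qquad V_a\vee V_b,\qquad V_a\oplus V_b,\qquad S^mV_a\qquad(a,b<j,\ m\in\Z).
\]
In a program \emph{with constants}, $V_j$ may also be a fixed vector. The program computes $T^t$ if $V_L=T^tX$ for every state $X$. For instance, Corollary 1 of \cite{YT} states that $TX=A^{(\lfloor N/2\rfloor)}\oplus X$, where
\begin{equation}\label{YT}
A^{(0)}=X,\quad B^{(0)}=SX,\quad A^{(n+1)}=A^{(n)}\vee B^{(n)},\quad B^{(n+1)}=S^2(A^{(n)}\wedge B^{(n)}).
\end{equation}

Negation is available even without constants. For $X\ne0$ the OR of all shifts of $X$, obtained by $\lceil\log N\rceil$ doublings, is $(1,\ldots,1)$. For $X=0$ every program without constants returns the correct value $0$. A vector of $b$-bit integers is stored as $b$ Boolean vectors, one for each digit in two's complement. Shifts and componentwise additions, comparisons and selections then cost $O(b)$ instructions. Multiplications and divisions cost $O(b^2)$.

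\section{Recurrence equations for one time step}

\begin{Theorem}\label{T1}
{\rm(a)} $T$ is computed by a program of length $O(\log^2N)$.

{\rm(b)} $T$ is computed by a program with constants of length $O(\log N)$.

{\rm(c)} Every program for $T$, with or without constants, has length at least $\log\lfloor N/2\rfloor$. If its shifts have bounded length, it has length $\Omega(N)$.
\end{Theorem}

Thus long shifts are necessary for any improvement in the order of (\ref{YT}). Part (a) is an application of recursive doubling \cite{KoS}. In connection with (b), Vigna \cite{V} finds the partner of a single bracket in $O(\log N)$ word operations, using integer arithmetic. Here all brackets have to be treated, and no arithmetic on whole words is allowed. We use the following Lemma, in which the array is linear and shifts fill in zeros.

\begin{Lemma}\label{Lf}
Let $m$ be a power of two, and let each output of $\phi:\F_2^m\to\F_2^m$ have an AND/OR/NOT formula of depth $D$. Let an array consist of blocks of length $b\ge m^22^D$, each holding an input in its first $m$ cells. Then $O(D+\log m)$ Boolean operations and shifts, with constants, replace all inputs by their images.
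\end{Lemma}

\begin{proof}
Write each formula as a complete binary tree with literals at the leaves. By doubling, make $m2^D$ consecutive copies of the input in each block, one for each leaf. A mask retains the required bit of each copy, $\log m$ shifts and ORs bring it to the first cell of the copy, and an XOR with a constant supplies the negations. Each level of the trees takes one shift, one AND, one OR and a selection by a mask.

Erase everything except the outputs, which occupy the cells $jE$ $(0\le j<m)$ of each block, where $E=m2^D$. For $s=0,\ldots,\log m-1$, take the OR of the array and its left shift by $2^s(E-1)$. Cell $j<m$ now holds output $j$ and no other output. A last mask clears the remaining cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) By (\ref{load}), a segment of boxes acts on the load $u\ge0$ as $u\mapsto\max[u+P,Q]$. For the segments of length $2^n$ ending at the various boxes, the pairs $(P,Q)$ satisfy
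\begin{equation}\label{dbl}
\begin{cases}P^{(n+1)}=P^{(n)}+S^{2^n}P^{(n)},\\ Q^{(n+1)}=\max[Q^{(n)},\,P^{(n)}+S^{2^n}Q^{(n)}],\end{cases}
\qquad P_i^{(0)}=2x_i-1,\quad Q_i^{(0)}=x_i .
\end{equation}
We have $Q_i^{(n)}=u_i$ as soon as $2^n\ge N$, and each iteration costs $O(\log N)$.

(b) A linear array of $O(N)$ bits can be held in $O(1)$ vectors, and masks turn cyclic shifts into linear ones at constant cost. We use the array $XX$, padded with zeros. A carrier that starts empty has the correct load $u_i$ for $N\le i\le2N$.

Let $r$ be a power of two with $\log N\le r<2\log N$. The composite of $r$ pairs is
\[
P=\sum_jP_j,\qquad Q=\max_j\Bigl[Q_j+\sum_{l>j}P_l\Bigr].
\]
It is a function of $m=O(\log^2N)$ bits. Iterated addition and comparison have formulae of logarithmic depth \cite{W}, and the maximum is found by comparing all its terms with one another. Hence Lemma \ref{Lf} applies with $D=O(\log\log N)$ and with a power of two $b=(\log N)^{O(1)}$. We may assume that $N$ is so large that $b\le N$.

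First iterate (\ref{dbl}) $\log b$ times, replacing every pair that comes from another block by the identity $(0,0)$. This gives the pair of each initial segment of each block. The entries have $O(\log b)$ bits, so the cost is $O(\log^2b)$. Move the pair of the whole block, digit by digit, to the first cells of the block, and extend it to $O(\log N)$ bits by Lemma \ref{Lf}.

Next perform one round for each $\sigma=1,r,r^2,\ldots$ smaller than the number of blocks. In it, every block collects the pairs of the blocks at distances $0,\sigma,\ldots,(r-1)\sigma$ to its left and composes them by Lemma \ref{Lf}. The collection takes $\log r$ shifts and ORs, each of which doubles the list. There are $O(\log N/\log\log N)$ rounds of cost $O(\log\log N)$. At the end, the entry $Q$ of each block is the load entering the next block.

Finally, replace each entering load by its minimum with $b+1$. This does not change which loads in the block are positive. Spread its $O(\log b)$ digits over the block and apply the pairs of the initial segments, at cost $O(\log^2b)$. Then (\ref{load}) gives $TX$. The total length is $O(\log N+\log^2b)=O(\log N)$.

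(c) Let $1\le a\le N/2$, and put balls in the boxes $1-2a,\ldots,-a$ only. Then $(TX)_0=1$, and this value changes when the ball in box $1-2a$ is removed. So $(TX)_0$ depends on at least $\lfloor N/2\rfloor$ input bits, whereas a component of $V_j$ depends on at most $2^j$. One of these bits is at cyclic distance at least $N/2-1$ from box $0$, which gives the second assertion.
\end{proof}

\section{pBBS at arbitrary time}

If $M=0$ nothing moves, and if $M=N/2$ then $T$ is negation. In this section we assume $0<M<N/2$.

\subsection{Elimination and height functions}

It is known that 10-elimination linearizes the dynamics \cite{YYT,MIT,KNTW}. Proposition \ref{P1} is a reformulation of this fact, which we prove because its exact form is needed. The depth defined below corresponds to the seat number of \cite{MSSS}, and the deletion of boxes of small depth to the skip map of \cite{Su}.

For a nondecreasing function $G:\Z\to\Z$, the quantity $h-G(i-h)$ increases strictly with $h$. We can therefore define a nondecreasing function $\Lambda G:\Z\to\Z$ by
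\begin{equation}\label{Lam}
\Lambda G(i)\le h\iff G(i-h)\le h .
\end{equation}
Two immediate consequences are
\begin{align}
&\Lambda G(i)=h\iff G(i-h)\le h\le G(i-h+1),\label{loc}\\
&G\le G'+c,\ c\ge0\ \Longrightarrow\ \Lambda G\le\Lambda G'+c .\label{nonexp}
\end{align}
For (\ref{nonexp}), take $h=\Lambda G'(i)+c$ in (\ref{Lam}).

Call box $i$ a \emph{head} if $x_i\ne x_{i-1}$. A \emph{height function} of $X$ is a function $H:\Z\to\Z$ such that $H(i)-H(i-1)$ is $1$ at heads and $0$ elsewhere. Given $H$, put
\[
R(i)=i-H(i),\quad \iota(y)=\min\{i:R(i)\ge y\},\quad \hat x_y=x_{\iota(y)},\quad G(y)=\iota(y)-y .
\]
Thus $\iota$ enumerates the boxes that are not heads, and $\hat X$ is $X$ with its heads deleted. We call $(\hat X,G)$ the \emph{reduction} of $(X,H)$, and mark quantities belonging to $\hat X$ with a hat.

The inequality $H(i)\le h$ is equivalent to $\iota(i-h)\le i$, so $H=\Lambda G$. The increment $G(y)-G(y-1)$ counts the heads between $\iota(y-1)$ and $\iota(y)$, and it is odd exactly when $y$ is a head of $\hat X$. Hence $G-\hat H$ is nondecreasing for every height function $\hat H$ of $\hat X$. Heads are alternately filled and empty, so a period contains an even number of them, and the reduction preserves $\ell$.

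If $i$ is not free, let $j<i$ be the largest index with $w(j)=w(i)$, and define the \emph{depth} $\delta(i):=\max_{j\le l\le i}|w(l)-w(i)|$. The relation $w(l-N)=w(l)+\ell$ shows that $j$ exists and $j\ge i-N$. For a free box put $\delta(i)=\infty$.

\begin{Lemma}\label{Ld}
Heads have depth $1$, and $\delta(\iota(y))=\hat\delta(y)+1$. In particular $f(\iota(y))=\hat f(y)$.
\end{Lemma}

\begin{proof}
At a head, $w(i-2)=w(i)$. The quantity $w(l)-x_l$ is unchanged at heads and changes by $2x_l-1$ elsewhere, so we may normalize $\hat w$ by $w(l)=\hat w(R(l))+x_l$.

Let $i=\iota(y)$. We treat $x_i=0$; the same argument with $0$ and $1$ exchanged treats $x_i=1$. Put $c=w(i)=\hat w(y)$. Let $y'<y$ be the largest index with $\hat w(y')=c$, or $-\infty$ if there is none. Since $\hat w>c$ on $(y',y)$, we have $w(l)>c$ for all $l<i$ with $R(l)>y'$. This settles the case $y'=-\infty$.

Otherwise let $a=\iota(y'+1)$. Then $x_a=x_{a-1}=1$, whence $w(a-1)=c+1$ and $w(a-2)=c$. So $a-2$ is the last visit of $w$ to $c$ before $i$. On $[a-2,i]$ we have $w\le1+\max_{[y',y]}\hat w$. Equality holds at $\iota(y'')$ for any maximum point $y''$ of $\hat w$ on $[y',y]$, because $\hat x_{y''}=1$.
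\end{proof}

Renumber the boxes cyclically so that box $0$ is free, and put $X_0=X$. Let $H_k$ be the height function of $X_k$ with $H_k(0)=0$, let $(X_k,G_k)$ be the reduction of $(X_{k-1},H_{k-1})$, and put $F_k=G_k-H_k$. By Lemma \ref{Ld}, $X_k$ consists of the boxes of $X$ of depth greater than $k$, and box $0$ keeps its number. Let $K$ be the largest finite depth, so that $K\le M$ and $X_K=0$. Put
\[
R_k(i)=\#\{0<j\le i:\delta(j)>k\},\qquad p_k=R_k(N),\qquad e_k=p_{k-1}-p_k .
\]
Then $p_0=N$, $p_K=\ell$, $e_{K+1}=0$, and every $e_k$ is even. Counting the heads of $X_{k-1}$ and of $X_k$, we find, for $0\le y\le p_k$ and with $j$ ranging over $1,\ldots,N$,
\begin{equation}\label{F}
F_k(y)=\#\{j:\delta(j)=k,\ R_k(j)<y\}-\#\{j:\delta(j)=k+1,\ R_k(j)\le y\}.
\end{equation}
The other values are given by
\begin{equation}\label{Fper}
F_k(y+p_k)=F_k(y)+e_k-e_{k+1}.
\end{equation}
As $F_k$ is nondecreasing, $e_1\ge\cdots\ge e_K>0$. Since $\sum_k e_k\le N$, we obtain
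\begin{equation}\label{ek}
e_k\le N/k .
\end{equation}

\begin{Proposition}\label{P1}
Let $f_k^s$ be the indicator of the free boxes of $T^sX_k$, and put $H_k^t=H_k+\sum_{0\le s<t}f_k^s$. Then $H_k^t$ is a height function of $T^tX_k$, and
\[
H_K^t=t,\qquad H_{k-1}^t=\Lambda(H_k^t+F_k),\qquad x_i(t)\equiv H_0^t(i)+t\pmod2 .
\]
\end{Proposition}

\begin{proof}
Let $(\hat X,G)$ be the reduction of any pair $(X,H)$. We claim that $H+f$ is a height function of $TX$, and that the reduction of $(TX,H+f)$ is $(T\hat X,G+\hat f)$.

If $f(i-1)=f(i)$, then by (\ref{rule}) $i$ is a head of both $X$ and $TX$, or of neither. If only $i-1$ is free, then $x_i=1$, and $i$ is a head of $X$ but not of $TX$. If only $i$ is free, then $x_{i-1}=0$, and $i$ is a head of $TX$ but not of $X$. This proves the first part.

The new function $\iota$ is $\iota'(y)=\min\{i:R(i)-f(i)\ge y\}$. If $\iota(y)$ is not free, then $\iota'(y)=\iota(y)$, and $TX$ has the value $1-\hat x_y$ there. If $\iota(y)$ is free, the next box is free or filled. Then $\iota'(y)=\iota(y)+1$, and $TX$ has the value $0$ there. Lemma \ref{Ld} now gives the second part.

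By induction on $t$, the reduction of $(T^tX_{k-1},H^t_{k-1})$ is $(T^tX_k,H_k^t+F_k)$, which yields the recursion. All boxes of $X_K$ are free, so $H_K^t=t$. The congruence holds at $t=0$ because $x_0=0$, and it is preserved by (\ref{rule}).
\end{proof}

\subsection{Reduction to small integers}

We next remove the large number $t$ and replace each $F_k$ by a function with few jumps. The first step is a translation by periods, of the kind used to define the angle variables in \cite{KTT}. The second rests on an estimate that locates the relevant part of every $F_k$ in advance.

By a \emph{step function} we mean a bounded nondecreasing function $G:\Z\to\Z$. We put $\var G=G(+\infty)-G(-\infty)$. By (\ref{loc}), $\Lambda G$ has the same limits as $G$, and its jumps lie within distance $1+\sup|G|$ of those of $G$.

For $1\le k\le K$ write $t\ell=q_kp_{k-1}p_k+r_k$ with $0\le r_k<p_{k-1}p_k$, and put $r_{K+1}=0$. Define
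\[
c_k=\frac{r_k-r_{k+1}}{p_k},\qquad
m_k=\Bigl\lfloor\frac1N\sum_{j=1}^k\Bigl\lfloor\frac{Nr_j}{p_{j-1}p_j}\Bigr\rfloor\Bigr\rfloor,\qquad B=3\lceil\log N\rceil+6 .
\]
Let $\Phi_k$ be equal to $F_k+c_k$ on the window $W_k=\{y:|y+m_kp_k|\le Bp_k\}$, and extend it by its end values on both sides. Its values and the positions of its jumps are $O(N^2)$, and
\begin{equation}\label{var}
\var\Phi_k=2B(e_k-e_{k+1}).
\end{equation}

\begin{Proposition}\label{P2}
The $c_k$ are integers. If
\begin{equation}\label{J}
J_K=0,\qquad J_{k-1}=\Lambda(J_k+\Phi_k),
\end{equation}
then $x_i(t)\equiv J_0(i)+c_1+\cdots+c_K\pmod2$ for $0\le i\le N$.
\end{Proposition}

\begin{proof}
Put $n_k=q_1+\cdots+q_k$ and $s_k=n_kp_k$ for $0\le k\le K$, and $s_{K+1}=s_K+t$. Let
\[
I_k(y)=H_k^t(y-s_k)+s_k-s_{k+1}.
\]
Then $I_K=0$. By Proposition \ref{P1} and (\ref{Lam}), $I_{k-1}(y)\le h$ is equivalent to
\[
(H_k^t+F_k)(y-h-s_k)\le h-s_{k-1}+s_k .
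\]
In view of (\ref{Fper}), this says that $I_{k-1}=\Lambda(I_k+F_k+c_k')$, where
\[
c_k'=s_{k-1}-2s_k+s_{k+1}-n_k(e_k-e_{k+1})=
\begin{cases}p_{k+1}q_{k+1}-p_{k-1}q_k&(k<K),\\ t-p_{K-1}q_K&(k=K).\end{cases}
\]
Multiplying by $p_k$ shows that $c_k'=c_k$. Modulo $2$ we have $\sum_kc_k\equiv\sum_k(s_{k+1}-s_{k-1})\equiv s_1+t$. Therefore $x_i(t)\equiv I_0(i)+\sum_kc_k$.

It remains to prove that $I_0=J_0$ on $[0,N]$. The function
\[
\varphi^t(y)=p_{k-1}H_{k-1}^t(y)-e_ky-t\ell
\]
has period $p_{k-1}$. In a period it rises exactly $e_k$ times, each time by $p_k$, so its oscillation is at most $e_kp_k$. Its mean does not depend on $t$, because a period contains $\ell$ free boxes. Since $\varphi^0(0)=0$, we get $|\varphi^t|\le2e_kp_k$. Evaluated at $y-s_{k-1}$, this reads
\[
|p_{k-1}I_{k-1}(y)-e_ky-r_k|\le2e_kp_k .
\]
With $\sigma_k=\sum_{j=1}^kr_j/(p_{j-1}p_j)$, division by $p_{k-1}p_k$ gives
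\begin{equation}\label{drift}
\Bigl|\Bigl(\frac{y-I_{k-1}(y)}{p_k}+\sigma_k\Bigr)-\Bigl(\frac y{p_{k-1}}+\sigma_{k-1}\Bigr)\Bigr|\le\frac{2e_k}{p_{k-1}} .
\end{equation}
Let $\alpha_0=0$, $\beta_0=N$, and
\[
\alpha_k=\alpha_{k-1}-I_{k-1}(\alpha_{k-1}),\qquad \beta_k=\beta_{k-1}-I_{k-1}(\beta_{k-1})+1 .
\]
Both $\sum_ke_k/p_{k-1}$ and $\sum_k1/p_k$ are at most $\sum_{j=1}^N1/j\le\eta:=\lceil\log N\rceil+1$. By (\ref{drift}), $|\alpha_k/p_k+\sigma_k|$ and $|\beta_k/p_k+\sigma_k|$ are at most $3\eta+1$. As $|m_k-\sigma_k|<2$ and $B=3\eta+3$, we have $[\alpha_k,\beta_k]\subset W_k$.

The function $y-I_{k-1}(y)$ is nondecreasing. Hence, by (\ref{loc}), the values of $I_{k-1}$ on $[\alpha_{k-1},\beta_{k-1}]$ do not change when $I_k+F_k+c_k$ is replaced by a nondecreasing function that agrees with it on $[\alpha_k,\beta_k]$. Downward induction gives $J_k=I_k$ on $[\alpha_k,\beta_k]$ for all $k$.
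\end{proof}

\begin{Example}
For $X=1101000$ the depths are $1,2,1,1,1,2,\infty$. Thus $(p_0,p_1,p_2)=(7,3,1)$, $F_1(y)=2\lfloor(y+1)/3\rfloor$ and $F_2(y)=2y$. For $t=1000$ we have $(r_1,r_2)=(13,1)$ and $(c_1,c_2)=(4,1)$. The values $J_0(1),\ldots,J_0(7)$ are $3,4,4,5,5,5,6$, so $T^{1000}X=0110001$.
\end{Example}

\begin{Theorem}\label{T2}
Given $X$ and the binary digits of $t$ as read-only input, $T^tX$ can be computed deterministically with $O(\log N)$ bits of working memory.
\end{Theorem}

\begin{proof}
A free box, the depths and the values (\ref{F}) are found with a bounded number of counters. Each $r_k$ is found by Horner's rule in one pass over $t$. So any value $\Phi_k(y)$ can be recomputed whenever it is needed. By (\ref{Lam}) and (\ref{J}), $J_0(i)\le h$ holds exactly when the maps
\[
(y,h)\mapsto(y-h,\ h-\Phi_k(y-h)),\qquad k=1,\ldots,K,
\]
applied in this order to $(i,h)$, end with a nonnegative second coordinate. We try all $h$ with $|h|\le\sum_k\sup|\Phi_k|$ and apply Proposition \ref{P2}. Every number stored is $N^{O(1)}$.
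\end{proof}

\section{pBBS and parallel algorithm}

\subsection{Evaluation of the recursion}

We use a deterministic parallel random access machine (PRAM) with concurrent reads, exclusive writes and words of $O(\log N)$ bits. With one processor per item, it computes prefix sums in time $O(\log N)$ and sorts in time $O(\log^2N)$ \cite{J}. A step function is stored as its left limit and the sorted list of its jumps, with their values. The time is supplied as the table
\[
\tau(p)=t\bmod p^2\qquad(1\le p\le N).
\]

\begin{Theorem}\label{T3}
From $X$ and $\tau$, a PRAM computes $T^tX$ in time $O(\log^5N)$ with $O(N\log^2N)$ processors and memory cells.
\end{Theorem}

The recursion (\ref{J}) may have order $N$ levels, and the next Proposition treats many of them at once. Passing from a coarse scale to a finer one is in the spirit of proximity scaling in convex optimization \cite{HS}. Here the coarse solution confines the undecided orbits to a narrow band, in which the maps have short descriptions.

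\begin{Proposition}\label{P3}
Let $\Phi_1,\ldots,\Phi_\lambda$ be any step functions with $\sum_k\var\Phi_k\le n$, where $n\ge1$. Assume that $\lambda$, $n$, the values and the positions of the jumps are $N^{O(1)}$. Put $J_\lambda=0$ and $J_{k-1}=\Lambda(J_k+\Phi_k)$. Then $J_0$ is computed in time $O(\log^4N)$ with $O(\lambda n\log N)$ processors and cells.
\end{Proposition}

\begin{proof}
\emph{Scales.} For a power of two $g$ put $\lceil z\rceil_g=g\lceil z/g\rceil$, and define
\[
\Phi_k^g=\lceil\Phi_k\rceil_g,\qquad J_\lambda^g=0,\qquad J_{k-1}^g=\lceil\Lambda(J_k^g+\Phi_k^g)\rceil_g .
\]
Then $J_k^1=J_k$, and (\ref{nonexp}) gives $0\le J_k^g-J_k\le2g(\lambda-k)$ by induction. Hence $|J_k^g-J_k^{2g}|\le4g\lambda$. If $g\ge\sum_k\sup|\Phi_k|$, we also have $|J_k^g|\le4g\lambda$. We start with the least such $g$ and halve it $O(\log N)$ times. It is thus enough to compute all $J_k^g$ in time $O(\log^3N)$ from step functions $A_k$, with at most $n$ jumps each, such that
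\begin{equation}\label{approx}
|J_k^g-A_k|\le4g\lambda .
\end{equation}
Here $A_k=0$ at the first scale, and $A_k=J_k^{2g}$ afterwards.

\emph{Open points.} The limits $J_k^g(\pm\infty)=\sum_{j>k}\Phi_j^g(\pm\infty)$ are known. Call $h\in g\Z$ a \emph{row} of level $k$ if $J_k^g(-\infty)\le h<J_k^g(+\infty)$. Since $\var\Phi_j^g\le g\var\Phi_j$, a level has at most $n$ rows, and $J_k^g$ has at most $n$ jumps. Level $\lambda$ has no row.

Call $(y,h)\in\Z\times g\Z$ \emph{open} at level $k$ if $h$ is a row and $|h-A_k(y)|\le4g\lambda$. At a point that is not open, the limits or (\ref{approx}) decide whether $J_k^g(y)\le h$. The open points of a row form an interval, possibly empty or unbounded. At most $8\lambda+1$ open points of a level have the same $y$.

The map $\psi_k(y,h)=(y-h,\,h-\Phi_k^g(y-h))$ is a bijection of $\Z\times g\Z$. By (\ref{Lam}),
\begin{equation}\label{transport}
J_{k-1}^g(y)\le h\iff J_k^g(y')\le h',\qquad (y',h')=\psi_k(y,h).
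\end{equation}
So the inequality at an open point is decided by following its orbit to the first level at which it is not open.

\emph{Tables.} For $a<b$, let $\psi_{a,b}$ be the restriction of $\psi_b\circ\cdots\circ\psi_{a+1}$ to the points whose orbits are open at all levels $a,\ldots,b$. A \emph{table} for $\psi_{a,b}$ is a partition of its domain into horizontal segments on each of which it is a translation, together with the translation vectors. The image segments are disjoint, since the map is injective.

To make a table for $\psi_{k-1,k}$, cut the intervals of open points of level $k$ at the jumps of $\Phi_k^g$. Each jump cuts at most $8\lambda+1$ intervals, so there are at most $n+(8\lambda+1)\var\Phi_k$ pieces. On each piece $\psi_k^{-1}$ is a translation. Intersecting its preimage with the open points of level $k-1$ leaves at most one segment. These $\lambda$ tables have at most $10\lambda n$ segments altogether. They are listed by assigning one processor to each row and $8\lambda+1$ processors to each jump, and sorting.

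A table for $\psi_{a,c}$ is obtained from tables for $\psi_{a,b}$ and $\psi_{b,c}$ by intersecting the image segments of the first with the domain segments of the second. Each nonempty intersection begins at the left end of one of its two segments, and each family is disjoint. The new size is therefore at most the \emph{sum} of the old sizes, and the intersections are found by sorting and binary search. We build tables in this way for all nodes of a balanced binary tree with leaves $[k-1,k]$. Every layer of the tree holds at most $10\lambda n$ segments. This takes time $O(\log^3N)$ and $O(\lambda n\log N)$ cells.

\emph{Queries.} Given an open point of level $k$, partition $[k,\lambda]$ into $O(\log N)$ nodes of the tree. Apply their tables in order until the point is outside a domain, which must happen because level $\lambda$ has no open point. Then descend from that node. If the point is in the domain of the left child, pass with its image to the right child; otherwise pass to the left child. At the leaf $[j-1,j]$ that is reached, $\psi_j$ sends the point to one that is not open. Thus $O(\log N)$ binary searches and (\ref{transport}) decide whether $J_k^g(y)\le h$.

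Finally, one processor for each row $h$ of each level $k$ finds the largest $y$ with $J_k^g(y)\le h$ by bisection. The jumps of $J_k^g$ lie in a range of size $N^{O(1)}$, so this takes time $O(\log^3N)$. These thresholds determine all $J_k^g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The cases $M=0$ and $M=N/2$ need only $\tau(2)$. Otherwise prefix sums give $w$. The first minimum point of $w$ on $[1,N]$ is free, and we rotate it to the origin.

Tabulate the minima and maxima of $w$ over the subintervals of $[-N,N]$ whose lengths are powers of two. Each $\delta(i)$ is then found by binary search. After sorting the depths on every dyadic subinterval of $[1,N]$, any value $R_k(i)$ is found in time $O(\log^2N)$. Each box $j$ of finite depth needs only $R_{\delta(j)}(j)$ and $R_{\delta(j)-1}(j)$ in (\ref{F}), so sorting and prefix sums give all $p_k$ and $F_k$. Since $p_{k-1}p_k$ divides $\mathrm{lcm}(p_{k-1}^2,p_k^2)$, Euclid's algorithm and Chinese remaindering give $r_k$ from $\tau$. We thus obtain all $c_k$ and $\Phi_k$ in time $O(\log^3N)$ with $O(N\log N)$ processors and cells.

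Divide the levels into the groups $2^j\le k<2^{j+1}$, $k\le K$. Apply Proposition \ref{P3} to the groups in decreasing order, adding the output of each group to the topmost $\Phi_k$ of the next. In group $j$ we have $\lambda\le2^j$. Since $\Lambda$ preserves $\var$, (\ref{var}) and (\ref{ek}) allow us to take
\[
n=\sum_{k\ge2^j}\var\Phi_k=2Be_{2^j}\le2BN/2^j .
\]
Hence $\lambda n=O(N\log N)$ in each of the $O(\log N)$ groups. Proposition \ref{P2} and the inverse rotation give $T^tX$.
\end{proof}

\subsection{Boolean formulae for arbitrary time}

We can now prove the main result.

\begin{Theorem}\label{T4}
For all $N\ge2$ and $t\ge1$, the map $T^t$ is computed by a program without constants of length
\[
O(\log^{10}N+\log N\log t).
\]
It is also computed by a program with constants of length $O(\log^{10}N)$, which depends on $t$ only through $O(\log N)$ constant vectors. The implied constants are absolute.
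\end{Theorem}

A program without constants commutes with $S$, so it cannot number the boxes in advance. The following Lemma takes a numbering from the state itself, by the halving of candidates familiar from leader election on rings.

\begin{Lemma}\label{Le}
There is a program of length $O(\log^3N)$ that maps every $X\ne0$ to the indicator of one residue class modulo the least period $d$ of $X$.
\end{Lemma}

\begin{proof}
We maintain a nonempty set $C$ of boxes, initially the support of $X$. It is always invariant under $S^d$. The distance $z_i$ from box $i$ back to the nearest element of $C$ is found by starting from $0$ on $C$ and $N$ elsewhere, and iterating $z\mapsto\min[z,S^{2^j}z+2^j]$ for $0\le j<\lceil\log N\rceil$. The minimum of an integer vector is spread to all boxes by a similar doubling. Both cost $O(\log^2N)$. A shift by an amount known at all boxes costs $O(\log N)$, with one conditional shift per digit.

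Let $\gamma\le d$ be the least gap between cyclically consecutive elements of $C$. We distinguish three cases.
\begin{itemize}
\item If the gaps are not all equal, keep the elements whose left gap is $\gamma$ and whose right gap is larger.
\item If all gaps are equal and $S^\gamma X\ne X$, then $Y=X\wedge\neg S^\gamma X$ is nonzero. Let $s$ be the minimum of $z$ on the support of $Y$, and replace $C$ by $C\wedge S^{-s}Y$.
\item If all gaps are equal and $S^\gamma X=X$, then $\gamma=d$, and $C$ is left unchanged.
\end{itemize}
In the first two cases the new set is nonempty and contains no two consecutive elements of the old one, so its size is at most half as large. We compute all three alternatives and select the right one, at cost $O(\log^2N)$. After $\lceil\log N\rceil$ rounds the third case holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume $X\ne0$. Lemma \ref{Le} divides the ring into segments of length $d$, all containing the same state of a pBBS with $d$ boxes. By (\ref{rule}), it suffices to evolve this state separately in every segment. Each box knows $d$ and its index $p=z_i+1\in\{1,\ldots,d\}$. It computes $\tau(p)$ by Horner's rule, the digits of $t$ being written into the instructions. Each digit costs $O(\log N)$.

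In every segment we simulate the PRAM of Theorem \ref{T3} by the usual sorting method \cite{NS}. Choose a power of two $\nu=O(\log^2N)$, independent of $d$, such that $\nu d$ processors and cells suffice. Each box holds $\nu$ consecutive processors and $\nu$ consecutive cells. A local step of all processors costs $O(\nu\log^2N)$ instructions.

For a memory access, each box forms $2\nu$ records, one for each cell and each processor. Sort the records of the segment by address, placing a writer before the record of its cell and the readers after it. Copy the first value in each run of equal addresses to the whole run by $O(\log N)$ doubling steps. Then sort the records back to their original places.

We sort by Batcher's merge exchange network for $2\nu N$ items \cite[\S5.2.2, Algorithm M]{K}. It has $O(\log^2N)$ layers. In each layer all comparators have the same span, their lower ends are specified by one binary digit of the position, and they put the smaller item first. Omitting the comparators that reach beyond the end of the segment amounts to padding with $+\infty$, so the same network serves for every $d$. For each of the $2\nu$ slots in a box, the partner lies in a fixed slot at a fixed distance. Hence a layer, like a doubling step, costs $O(\nu\log N)$ instructions.

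One PRAM step therefore costs $O(\nu\log^3N)=O(\log^5N)$. We simulate $O(\log^5N)$ steps, a machine that has halted remaining idle. This proves the first assertion. With constants, we take the whole ring as one segment and supply the indices and the table $\tau$ as constant vectors.
\end{proof}

Without constants some dependence on $t$ is unavoidable. There are only $2^{O(L\log(LN))}$ such programs of length at most $L$, whereas the longest fundamental cycle, and hence the number of distinct maps $T^t$, is $\exp(\Omega(\sqrt N))$ \cite{MT}.

\section{Summary}

We reduced the number of Boolean vector operations for $t$ steps of the pBBS from order $Nt$ to a polynomial in $\log N$ and $\log t$, and with constants to a polynomial in $\log N$ alone. The same construction predicts the pBBS in logarithmic space, and in polylogarithmic parallel time with nearly linear work. For one step with constants the optimal length is $\Theta(\log N)$.

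Several questions remain. We have not optimized the exponent $10$, and Theorem \ref{T4} is an asymptotic statement with no claim to speed for small $N$. For one step without constants there is a gap between $\log N$ and $\log^2N$. Our proofs cover one kind of ball, boxes of capacity one and an unbounded carrier. Their extension to the general systems defined by the combinatorial $R$ matrix in \cite{YT} is left open.

\end{document}
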